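\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Sum of Squares Shows that the Discrete Laplace-Beltrami Operator Determines the Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cotangent Laplacian of a triangle mesh determines the edge lengths up to a common factor. Gu, Guo, Luo and Zeng proved this by constructing an energy on the space of metrics and analyzing its Hessian. We give a proof in elementary algebra.

Given two metrics, multiply the difference of their weights on each edge by the squared length of that edge in the first metric, and add. Regrouped by faces, the result is a sum of squares, and the contribution of a face vanishes only when its two shapes are similar. Equal weights therefore force proportional lengths. The computation on a single face is a form of the classical Neuberg--Pedoe inequality, and is given in full.

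The argument covers closed surfaces and surfaces with boundary at once. It also recovers the variational characterization of the metric as a consequence.
\end{abstract}

\section{Introduction}

The cotangent Laplacian is the standard discretization of the Laplace-Beltrami operator on a triangle mesh \cite{PP}. It is computed from the edge lengths, and it does not change when they are all multiplied by one constant. The Global Rigidity Theorem of Gu, Guo, Luo and Zeng \cite{GGLZ,ZGLG} says that nothing else is lost. This note derives the theorem from one identity between two triangles.

\smallskip
\noindent\textbf{Related Works.}
The earlier proofs known to us are variational. In \cite{GGLZ}, one differentiates the cosine law to obtain a closed $1$-form, shows that the space of metrics is convex in the squared lengths, and integrates the form to an energy. One then computes the sign and the kernel of its Hessian and concludes that its gradient is injective. Boundaries are handled by doubling. For closed surfaces the theorem is also the case $\lambda=-2$ of a family of rigidity theorems of Luo \cite[Theorem 1.2(c)]{Luo1}, extended to all exponents in \cite{Luo3}. Ba, Li and Xu \cite{BLX} apply the variational method to bordered surfaces. De Goes et al.\ \cite{dG} give closed forms for mesh energies that had been defined only implicitly.

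The ingredients of our proof are old. The inequality in Lemma~\ref{lem:triangle} is equivalent to the Neuberg--Pedoe inequality \cite{Pedoe}. The device of placing two triangles on one base and comparing their apexes is also classical, and we believe it goes back to Pedoe. The same inequality says that the Dirichlet energy of a linear map is at least the area of its image, a comparison familiar from the work of Pinkall and Polthier \cite{PP}. Lam \cite{Lam} uses a formula of the same shape to find the flat torus that minimizes the energy of a weighted graph.

\smallskip
\noindent\textbf{Our Results.}
Our contribution is the observation that this inequality, summed once over the faces, already proves the rigidity theorem. We have not found this deduction in the literature. It compares the two given metrics directly, and uses no derivatives, no convexity, no path of intermediate metrics and no doubling. It places no restriction on the angles or on the signs of the weights, and it relies on none of the cited results.

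\smallskip
\noindent\textbf{Paper Outline.}
Section~\ref{sec:prelim} states the theorem. The whole proof consists of Lemma~\ref{lem:triangle} and Section~\ref{sec:proof}. Sections~\ref{sec:partial} and~\ref{sec:recover} draw further consequences, including the minimization and embedding statements of \cite{GGLZ}. Section~\ref{sec:future} comments on higher dimensions.

\section{Preliminaries and Proof Overview}
\label{sec:prelim}

\subsection{Smooth Case}
\label{sec:smooth}

The following fact serves only as motivation. For two metrics $g,\tilde g$ on a compact surface, the arithmetic-geometric mean inequality for the eigenvalues of $\tilde g^{-1}g$ gives
\[
 \int \operatorname{tr}(\tilde g^{-1}g)\,dA_{\tilde g}\ \ge\ 2\operatorname{Area}(g),
\]
with equality exactly when the metrics are conformal. On a mesh, the left side depends on $\tilde g$ only through its cotangent weights, and conformality means that corresponding faces are similar.

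\subsection{Discrete Case}

Let $S$ be a compact connected surface, possibly with boundary. Let $T$ be a simplicial triangulation of $S$, with edge set $E$ and face set $F$. Connectedness is implicit in \cite{GGLZ}. It is necessary, since different components could be rescaled independently.

\begin{definition}[Polyhedral Metric]
A Euclidean polyhedral metric on $(S,T)$ is a list $d=(d_e)_{e\in E}$ of positive lengths that satisfy the strict triangle inequalities on each face.
\end{definition}

\begin{definition}[Cotangent Weight]
The weight of an edge $e$ is
\[
 w_e=\frac12\sum_{\theta\text{ opposite }e}\cot\theta .
\]
The sum has one term for each face containing $e$: two for an interior edge and one for a boundary edge.
\end{definition}

\begin{definition}[Laplace Matrix and Heat Kernel]
The matrix $L$ is indexed by the vertices. For $i\ne j$, its entry $L_{ij}$ is $-w_e$ if an edge $e$ joins $i$ to $j$, and is $0$ otherwise. The diagonal entries make each row sum to zero. The heat kernel is $K(t)=\exp(-tL)$.
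\end{definition}

A tilde marks the quantities that belong to a second metric $\tilde d$.

\begin{theorem}[Global Rigidity \cite{GGLZ}]
\label{thm:main}
Two Euclidean polyhedral metrics $d,\tilde d$ on $(S,T)$ satisfy $L=\tilde L$ if and only if $\tilde d=c\,d$ for some constant $c>0$.
\end{theorem}

\begin{corollary}
The heat kernels $K(t)$ and $\tilde K(t)$ agree for all $t>0$ if and only if $\tilde d=c\,d$ for some constant $c>0$.
\end{corollary}

\begin{proof}
We have $K(t)=\exp(-tL)$ and $L=\lim_{t\to0^+}(I-K(t))/t$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof Overview}

We evaluate $\sum_e(\tilde w_e-w_e)\,d_e^2$ in two ways. Edge by edge, it is zero when $L=\tilde L$. Face by face, it is a positive combination of squared distances between the shapes that a face takes in the two metrics.

\section{Euclidean Triangle}

Take a triangle with vertices $v_1,v_2,v_3$, angles $\theta_i$ at $v_i$, and opposite side lengths $d_i$. A similarity carries its vertices to
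\[
 v_1=(0,0),\qquad v_2=(1,0),\qquad v_3=z=(x,y),\quad y>0.
\]
We call $z$ the \emph{shape} of the triangle. Two triangles with the same shape have proportional corresponding sides.

\begin{lemma}
\label{lem:triangle}
For any two triangles, with shapes $z=(x,y)$ and $\tilde z=(\tilde x,\tilde y)$,
\begin{equation}
\label{eq:local}
 \sum_{i=1}^3(\cot\tilde\theta_i-\cot\theta_i)\,d_i^2
 =\frac{d_3^2}{\tilde y}\,|z-\tilde z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume $d_3=1$. Then $d_1^2=(x-1)^2+y^2$ and $d_2^2=x^2+y^2$. The cotangent of an angle is the dot product of the two edge vectors leaving its vertex, divided by twice the area. Hence
\[
 \tilde y\cot\tilde\theta_1=\tilde x,\qquad
 \tilde y\cot\tilde\theta_2=1-\tilde x,\qquad
 \tilde y\cot\tilde\theta_3=\tilde x^2+\tilde y^2-\tilde x,
\]
and so
\begin{align*}
 \tilde y\sum_i d_i^2\cot\tilde\theta_i
 &=\tilde x\,(x^2+y^2-2x+1)+(1-\tilde x)(x^2+y^2)+\tilde x^2+\tilde y^2-\tilde x\\
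 &=(x-\tilde x)^2+(y-\tilde y)^2+2y\tilde y .
\end{align*}
The special case $\tilde z=z$ reads $\sum_i d_i^2\cot\theta_i=2y$. Divide the general case by $\tilde y$ and subtract the special one.
\end{proof}

\section{Euclidean Polyhedral Surface}

\subsection{Closed and Open Surfaces}
\label{sec:proof}

Number the vertices of each face $f$ in any way. Let $z_f$ and $\tilde z_f$ be its shapes in the two metrics, and let $b_f$ be the $d$-length of its base $v_1v_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scaling preserves angles, so $\tilde d=c\,d$ implies $L=\tilde L$.

For the converse, add \eqref{eq:local} over all faces and collect the terms of each edge:
\begin{equation}
\label{eq:global}
 \boxed{\;2\sum_{e\in E}(\tilde w_e-w_e)\,d_e^2
 =\sum_{f\in F}\frac{b_f^2}{\tilde y_f}\,|z_f-\tilde z_f|^2 .\;}
\end{equation}
If $L=\tilde L$, the left side is zero, so $z_f=\tilde z_f$ for every $f$. Thus the ratio $\tilde d_e/d_e$ is the same on the three edges of each face. Since $S$ is connected, any two faces are joined by a chain of faces in which neighbors share an edge. The ratio is therefore constant on $E$.
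\end{proof}

\subsection{Partial Data}
\label{sec:partial}

The same identity gives rigidity under weaker hypotheses.

\begin{corollary}
The metrics $d$ and $\tilde d$ are proportional if either of the following holds:
\begin{enumerate}
\item[(a)] $\tilde w_e\le w_e$ on every edge;
\item[(b)] on each edge, $\tilde w_e=w_e$ or $\tilde d_e=d_e$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), the left side of \eqref{eq:global} is at most zero. For (b), exchange the two metrics in \eqref{eq:global} and add the result to \eqref{eq:global}:
\begin{equation}
\label{eq:sym}
 2\sum_{e\in E}(\tilde w_e-w_e)(d_e^2-\tilde d_e^2)
 =\sum_{f\in F}\Big(\frac{b_f^2}{\tilde y_f}+\frac{\tilde b_f^2}{y_f}\Big)|z_f-\tilde z_f|^2 .
\end{equation}
Every term on the left vanishes. In both cases $z_f=\tilde z_f$ for all $f$, and we finish as before.
\end{proof}

Case (b) includes the problem of prescribing boundary lengths and interior weights, which is studied variationally in \cite{BLX}.

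\section{Recovering the Metric}
\label{sec:recover}

Two further statements are proved in \cite{GGLZ}: the metric minimizes an energy built from its weights, and the map from normalized metrics to weights is a smooth embedding. Neither is needed above, and both follow from \eqref{eq:global}.

Use the coordinates $u_e=d_e^2/2$. The metrics form an open cone $C\subset\mathbb R^E$, on which the weights $w(u)$, the shapes $z_f(u)$ and the total area $A(u)$ are smooth. Let $\Omega$ be the slice of $C$ where $\sum_e u_e=|E|$.

\begin{theorem}
Let $\tilde u\in\Omega$ have weights $\tilde w$. Then $\tilde u$ is the unique global minimum on $\Omega$ of
\[
 \mathcal E(u)=\tilde w\cdot u-A(u).
\]
Moreover $\nabla\mathcal E=\tilde w-w$, so up to an additive constant $\mathcal E$ is the energy $\int^u\sum_e(\tilde w_e-w_e)\,du_e$ of \cite{GGLZ}.
\end{theorem}

\begin{proof}
The special case in the proof of Lemma~\ref{lem:triangle} says that $\sum_i d_i^2\cot\theta_i$ is four times the area of the triangle. Summing over faces gives $w(u)\cdot u=A(u)$, so the left side of \eqref{eq:global} is $4\mathcal E(u)$. Hence $\mathcal E\ge0$ on $C$, with equality exactly on the ray through $\tilde u$. This ray meets $\Omega$ only at $\tilde u$.

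The gradient of $\mathcal E$ vanishes along this ray of minima, so $\nabla A=w$ there. Since $\tilde u$ was arbitrary, $\nabla A=w$ on all of $C$.
\end{proof}

\begin{theorem}
The map $w:\Omega\to\mathbb R^E$ is a smooth embedding.
\end{theorem}

\begin{proof}
Let $P$ be the orthogonal projection onto $H=\{\xi:\sum_e\xi_e=0\}$. For $u,\tilde u\in\Omega$ we have $u-\tilde u\in H$, so the left side of \eqref{eq:sym} equals $4(P\tilde w-Pw)\cdot(u-\tilde u)$. If $P\tilde w=Pw$, all shapes agree, and so $u=\tilde u$. Thus $P\circ w$ is injective.

Now put $\tilde u=u+t\xi$ with $\xi\in H$, divide \eqref{eq:sym} by $t^2$, and let $t\to0$. With dots denoting derivatives at $t=0$,
\[
 -2\,(P\dot w)\cdot\xi=\sum_{f\in F}\frac{b_f^2}{y_f}\,|\dot z_f|^2 .
\]
If $P\dot w=0$, then every $\dot z_f$ is zero. The ratios $u_e/u_{e'}$ within a face are smooth functions of its shape, so their derivatives vanish too. This means that $\xi_e/u_e$ is constant on each face, hence on $E$. As $\xi\in H$, we get $\xi=0$.

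By the inverse function theorem, $P\circ w$ is a diffeomorphism from $\Omega$ onto an open subset of $H$. Then $(P\circ w)^{-1}\circ P$ is a smooth left inverse of $w$, defined on a neighborhood of $w(\Omega)$, so $w$ is an embedding.
\end{proof}

\section{Future Work}
\label{sec:future}

It is conjectured in \cite{GGLZ} that rigidity holds in every dimension. Our argument does not decide this. On an $n$-simplex with volumes $V$ and $\tilde V$ in the two metrics, the inequality of Section~\ref{sec:smooth} has the right side $nV^{2/n}\tilde V^{1-2/n}$. This is independent of the second metric only when $n=2$. It would also be interesting to know which other members of Luo's family \cite{Luo1,Luo3} can be proved by a direct comparison of two triangles.

\end{document}
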